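# Splitting Arbitrary Photon Pairs at the Time-Bandwidth Limit Via Two-Level Emitters and Linear Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear optics separates two photons in the same mode at most half of the time. A two-level emitter followed by an interferometer has been shown to reach 82% for unentangled pulses and 92% for entangled pulses, in each case for a specially chosen input. We construct a passive, time-independent network of $N$ two-level emitters and linear optics that splits every two-photon state in a band of width $B$, whatever its shape, entanglement or arrival time. Its error can be brought arbitrarily close to an explicit value no larger than $\frac12[B\tau_0/\pi(N+1)]^2$, where $\tau_0$ is the rms delay between the photons. For Gaussian pulses the error falls exponentially with $N$, and eight emitters suffice for an efficiency of 99.98%. We then prove that no time-independent network of $N$ emitters improves the worst-case $(B\tau_0/N)^2$ law by more than a constant factor, however much linear optics it contains.

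## I. Introduction

Photonic quantum technologies need operations in which one photon changes the path of another. Among the simplest is photon splitting, where two photons enter through one port and leave through different ports. A two-level emitter supplies the required nonlinearity, but only when the photons arrive within its lifetime and within its linewidth. These two demands conflict.

Rosenblum *et al.* [1] found that this conflict holds a bare emitter to efficiencies between 64% and 77% for the pulses they studied. Singh, Basani and Waks [2] placed a Mach-Zehnder interferometer after the emitter. They reached 82% for unentangled Gaussian pulses and 92% for an optimized entangled wavefunction.

Higher accuracies are known for particular pulses. Lund *et al.* [3] found numerically that a Gaussian pulse of the right duration scatters into two temporal modes with populations of 0.9983 each. Routing these modes to different ports requires a sorter synchronized with the pulse. For related tasks, Pettersson *et al.* [4] obtained a gate fidelity of 99.2% with 17 scatterings and a modulator, and Chang [5] obtained 99.4% pair reflection with eight static atoms. Both results are numerical optimizations for Gaussian pulses. Long chains of nonlinear sites can also give conditional phases between photons in distinct modes [6–9]. To our knowledge, the number of emitters needed to split a pair of unknown shape has not been determined.

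We determine this number up to a constant factor. Our network divides the delay between the photons into bins and uses two emitters to reverse the sign of each bin of positive delay. This makes part of the wavefunction antisymmetric, and a final beam splitter separates the photons. The last step uses two known effects: the reversed Hong-Ou-Mandel effect [10] and the antibunching of antisymmetric states [11]. The closest precedent for the sign reversal is Ref. [5], where a symmetry gives an exact $\pi$ phase to several relative-frequency modes at one total energy. We need this phase across a whole band of total energies, and obtain it by shaping each emitter's environment.

Section II defines the model. Section III constructs the splitter and calculates its efficiency, and Section IV proves the matching limit. Section V discusses the costs of the construction.

## II. System Model and Method

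We consider time-independent, excitation-conserving networks of beam splitters, delay lines, linear resonators and $N$ two-level emitters. Feedback is allowed, and the emitters start in their ground states. Two photons enter through one port. The splitting efficiency $P_S$ is the probability that one leaves through port $c$ and the other through port $d$. Every other outcome is a failure.

The input is a normalized symmetric wavefunction $\psi(k_1,k_2)$ of the two detunings. We write

$$E=k_1+k_2,\qquad \nu=(k_1-k_2)/2,\qquad \psi_E(\nu)=\psi(k_1,k_2).$$

The delay $\tau=t_1-t_2$ between the photons has probability density

$$p(\tau)=\frac1{2\pi}\int dE\,\Big|\int d\nu\,\psi_E(\nu)e^{-i\nu\tau}\Big|^2. \tag{1}$$

A state has *bandwidth* $B$ if it vanishes unless $|k_1|,|k_2|\le B/2$.

Scattering conserves $E$, so we work at fixed $E$ with the inner product $\int d\nu$. Let $U(k)$ be the single-photon transfer matrix and $S_0=U(k_1)\otimes U(k_2)$. Let $w_j(k)$ be the wavefunction of the excited state of emitter $j$ in the basis of incoming single-photon scattering states, and put $W_j=w_j(k_1)\otimes w_j(k_2)$. The two-photon scattering matrix is [12]

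$$S(E)=S_0\Big[1+2\pi i\sum_{j,l=1}^N|W_j\rangle\,[G(E)^{-1}]_{jl}\,\langle W_l|\Big]. \tag{2}$$

Appendix A defines the matrix $G$ and recalls the derivation.

Our building block is a *cell*: one emitter coupled to a one-way waveguide through a linear environment. We characterize it by the emitter's spectral density $\rho(k)=|w(k)|^2$, which integrates to one. Phase filters before and after the emitter remove the phase of $w$ and the single-photon transmission phase. Equation (2) then becomes

$$S(E)=1+\Big(\frac{G^*}{G}-1\Big)|u\rangle\langle u|,\qquad G(E)=\int dE'\,\frac{(\rho*\rho)(E')}{E-E'+i0}, \tag{3}$$

where $u$ is the unit vector proportional to $\sqrt{\rho(k_1)\rho(k_2)}$. Appendix C shows that finite networks approximate the cells used below to any accuracy.

We judge a splitter by its worst performance over a class of inputs. Optimizing over entangled inputs instead would make the problem trivial, as the apparatus of Ref. [2] shows. At detunings $\pm2\gamma$, its emitter has transmission and reflection amplitudes in the ratio $\pm i$. Its interferometer at $\theta=\phi=\pi/2$ therefore sends these two frequencies to opposite ports. For the stationary input $\cos(2\gamma\tau)e^{-\delta|\tau|}$, the nonlinear term in Eq. (2) vanishes as $\delta\to0$, and $P_S\to1$. Thus 92% is not an upper limit for that apparatus, although this input merely gives the photons different colors.

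## III. Results

Our first result is an expression for the error.

**Result 1.** *Let $N$ be a multiple of 8. There are networks of $N$ emitters and finitely many linear elements whose error approaches*

$$1-P_S=\frac{\pi}{B}\sum_{n\ \mathrm{odd},\ |n|>N}p\!\left(\frac{n\pi}{B}\right) \tag{4}$$

*arbitrarily closely, uniformly over all states of bandwidth $B$.*

In the derivations we choose units with $B=1$, so that $|E|\le1$.

### A. A Sign Flip at Every Total Energy

Fix an integer $K\ge2$ and positive numbers $\lambda,\mu$ with $\lambda\mu=K$. Let $\chi(k)=\chi_n$ for $|k-n|<1/2$, where the only nonzero values are

$$\chi_0=1,\qquad \chi_{-4K}=\lambda,\qquad \chi_{4K+m}=\frac1{2\lambda}\quad(1\le|m|\le K). \tag{5}$$

We take $\rho=\chi/Z$ with $Z=1+\lambda+\mu$. This spectrum consists of the signal band, a narrow lower sideband, and a wide upper sideband with a central notch.

The sums $s_m=\sum_n\chi_n\chi_{m-n}$ satisfy

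$$s_m=1\quad(|m|\le K),\qquad s_m=0\quad(K<|m|<3K). \tag{6}$$

Here $s_0$ comes from the signal band alone. Each of the other unit values comes from one photon in each sideband.

We claim that $\lambda$ can be chosen so that, for all $|E|\le1$,

$$\Big|\frac{G^*}{G}+1\Big|\le\frac3{K-1}. \tag{7}$$

To see this, note that $\chi*\chi$ is the linear interpolation of the $s_m$. Hence $Z^2G=r(E)-i\pi$, where $r$ is the principal-value integral of $(\chi*\chi)(E')/(E-E')$. We bound its near and far parts separately.

The near part of $\chi*\chi$ is the average of the indicator functions of $[-R,R]$ over $K\le R\le K+1$. Each contributes $\ln[(R+E)/(R-E)]$, whose modulus is at most $2/(K-1)$.

The far part consists of four positive pieces:

| Weight | Support |
|---|---|
| $2\lambda$ | $[-4K-1,\,-4K+1]$ |
| $\lambda^2$ | $[-8K-1,\,-8K+1]$ |
| $2\mu$ | $[3K-1,\,5K+1]$ |
| $\mu^2$ | $[6K-1,\,10K+1]$ |

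For $\lambda=2\mu$ and $\mu=2\lambda$, respectively, these give

$$r_{\rm far}(0)\ge\frac{4\mu}{4K+1}-\frac{2\mu}{3K-1}+\frac{4\mu^2}{8K+1}-\frac{\mu^2}{6K-1}>0,$$

$$r_{\rm far}(0)\le\frac{2\lambda}{4K-1}-\frac{4\lambda}{5K+1}+\frac{\lambda^2}{8K-1}-\frac{4\lambda^2}{10K+1}<0.$$

By continuity we can choose $1/2\le\lambda/\mu\le2$ with $r_{\rm far}(0)=0$. The total far weight is then at most $3\sqrt{2K}+5K/2\le11K/2$. It lies at least $3K-2\ge2K$ away from $[-1,1]$, so $|r_{\rm far}'|\le11/(8K)$ on that interval. Altogether $|r|<4/(K-1)$. Equation (7) follows from $|G^*/G+1|\le2|r|/\pi$.

The cell is therefore within $3/(K-1)$, in operator norm, of the reflection $1-2|\beta\rangle\langle\beta|$, where

$$\beta(\nu)=\sqrt{\chi(k_1)\chi(k_2)},\qquad \|\beta\|^2=(\chi*\chi)(E)=1.$$

The same spectrum provides an orthonormal set of delay bins. For $|E|\le1$ and $|k|<1/2$, the number $E-k$ lies in the unit interval centered on some $m\in\{-1,0,1\}$. Thus

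$$\sum_n\chi(k+n)\chi(E-k-n)=s_m=1 \tag{8}$$

almost everywhere. Folding the $\nu$ axis onto one period now shows that the functions

$$e_j(\nu)=\beta(\nu)e^{i\nu\tau_j},\qquad \tau_j=(2j+1)\pi,\qquad j\in\mathbb Z, \tag{9}$$

are orthonormal at every $|E|\le1$. They also satisfy $e_j(-\nu)=e_{-1-j}(\nu)$.

For a state of bandwidth 1, $\psi_E$ is supported in $|\nu|\le1/2$, and $\beta=1$ on its support. Hence the overlaps $\alpha_j=\langle e_j|\psi_E\rangle$ are its ordinary Fourier coefficients on that interval. Parseval's identity gives $\sum_j|\alpha_j|^2=\|\psi_E\|^2$, so $\psi_E$ lies in the closed span of the $e_j$. We obtain

$$\psi_E=\sum_j\alpha_je_j,\qquad \alpha_{-1-j}=\alpha_j,\qquad \int dE\,|\alpha_j|^2=2\pi p(\tau_j). \tag{10}$$

### B. Splitting Arbitrary Photon Pairs

The splitter is a Mach-Zehnder interferometer with arms $x$ and $y$. Its first beam splitter maps the input to $(x+y)/\sqrt2$. Between its two beam splitters we place $N$ stages, labeled $(j,\pm)$ with $0\le j<M=N/2$.

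Stage $(j,\pm)$ uses a relative delay and a balanced beam splitter to direct the mode

$$\frac{e^{ik\tau_j/2}\,x\pm e^{-ik\tau_j/2}\,y}{\sqrt2}$$

through a cell. The orthogonal mode bypasses the cell, and the stage then undoes the beam splitter and the delay. Apart from a common delay, single photons are unaffected.

We first treat each cell as an exact reflection. Write $xy$ for the state with photon 1 in arm $x$ and photon 2 in arm $y$, and similarly for the other combinations. Stage $(j,\pm)$ reverses the sign of the vector $(C_j\pm X_j)/\sqrt2$, where

$$C_j=\beta\,\frac{e^{iE\tau_j/2}xx+e^{-iE\tau_j/2}yy}{\sqrt2},\qquad X_j=\frac{e_j\,xy+e_{-1-j}\,yx}{\sqrt2}. \tag{11}$$

These two vectors are orthonormal. Consecutive stages $(j,+)$ and $(j,-)$ therefore apply

$$1-2|C_j\rangle\langle C_j|-2|X_j\rangle\langle X_j|. \tag{12}$$

The $X_j$ are orthonormal, so their sign flips act independently. The $C_j$ terms are unwanted, and we cancel them by ordering the stages. They act only on the plane spanned by $\beta\,xx$ and $\beta\,yy$, where Eq. (12) is the matrix

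$$R_j=-\begin{pmatrix}0&e^{iE\tau_j}\\e^{-iE\tau_j}&0\end{pmatrix}.$$

We have $R_lR_j=\mathrm{diag}(e^{iE(\tau_l-\tau_j)},e^{-iE(\tau_l-\tau_j)})$. Four pairs of stages in the order $4m,\,4m+1,\,4m+3,\,4m+2$ thus give the identity on this plane at every $E$. Since $M$ is a multiple of 4, the stages together apply exactly

$$1-2\sum_{j=0}^{M-1}|X_j\rangle\langle X_j|. \tag{13}$$

By Eq. (10), the state just before the last beam splitter is

$$\tfrac12\psi_E\,(xx+yy)+\tfrac12\big[\varphi(\nu)\,xy+\varphi(-\nu)\,yx\big],\qquad \varphi=\psi_E-2\sum_{j=0}^{M-1}\alpha_je_j. \tag{14}$$

This beam splitter maps $x\to(c+d)/\sqrt2$ and $y\to i(c-d)/\sqrt2$. It turns $xx+yy$ into $cd+dc$, so the first term is always split. The amplitudes for both photons to leave together are

$$\psi_{cc}=-\psi_{dd}=\frac i4\big[\varphi(\nu)+\varphi(-\nu)\big]=\frac i2\sum_{|2j+1|>N}\alpha_je_j. \tag{15}$$

Every bin with $-M\le j<M$ has canceled. Integrating $|\psi_{cc}|^2+|\psi_{dd}|^2$ and using Eq. (10) gives Eq. (4).

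At finite $K$, the errors of the $N$ unitary stages add at most linearly. The value of $\sqrt{1-P_S}$ therefore changes by at most $3N/(K-1)$. Taking $K$ large and applying Appendix C completes the proof of Result 1.

### C. Unentangled and Entangled Pulses

Equation (4) depends on the input only through the delay distribution. It applies equally to unentangled, entangled and mixed states, and it does not involve the arrival time of the pair.

Suppose that the moment $\langle\tau^{2m}\rangle$ is finite. Then $\partial_\nu^m\psi_E$ is square integrable and supported in $|\nu|\le1/2$. Parseval's identity gives $\sum_j2\pi p(\tau_j)\tau_j^{2m}=\langle\tau^{2m}\rangle$. Every delay in Eq. (4) has magnitude at least $\pi(N+1)/B$, so the limiting error satisfies

$$1-P_S\le\frac12\,\langle\tau^{2m}\rangle\left[\frac{B}{\pi(N+1)}\right]^{2m}\qquad(m=1,2,\dots). \tag{16}$$

If a state has probability $\eta^2$ outside the band, that part adds at most $\eta$ to $\sqrt{1-P_S}$. The sum in Eq. (4) for the remaining part tends to zero as $N$ grows. Every normalizable two-photon state can therefore be split with an efficiency arbitrarily close to one.

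For the unentangled Gaussian pulse $\xi(t)\propto e^{-\kappa^2t^2}$ of Ref. [2], choose $B=2z\kappa$ with $z^2=\pi(N+1)/\sqrt2$. Appendix B shows that, in the limit of Result 1,

$$1-P_S\le\frac{15}{z}\exp\left[-\frac{\pi(N+1)}{2\sqrt2}\right]. \tag{17}$$

The right side is below $1.6\times10^{-4}$ for $N=8$ and below $1.6\times10^{-8}$ for $N=16$.

## IV. Optimal Splitting with a Given Number of Emitters

Consider all states of bandwidth $B$ with $\langle\tau^2\rangle\le\tau_0^2$. Let $\varepsilon_N$ be the infimum, over networks with at most $N$ emitters, of the largest error on these states.

**Result 2.** *For $B\tau_0\ge2\pi$ and $N\ge1$,*

$$\varepsilon_N\ge\frac16\min\left\{\frac12,\left(\frac{B\tau_0}{96\pi N}\right)^2\right\}. \tag{18}$$

*This bound holds even when only unentangled pulses are allowed. Consequently,*

$$\varepsilon_N=\Theta\!\left(\min\left\{1,(B\tau_0/N)^2\right\}\right). \tag{19}$$

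The upper bound in Eq. (19) follows from Eq. (16) with $m=1$, after rounding $N$ down to a multiple of 8. We now prove Eq. (18), again with $B=1$.

We first bound the gain over linear optics. Let $\Pi$ project onto successful outcomes. Let $P_0$ be the efficiency obtained when $S$ is replaced by $S_0$, and define

$$Q(E)=S^\dagger\Pi S-S_0^\dagger\Pi S_0\le1.$$

By Eq. (2), $S=S_0$ on a subspace of codimension at most $N$, and the quadratic form of $Q$ vanishes there. The positive spectral subspace of $Q$ thus has dimension at most $N$. Choosing an orthonormal basis $v_i(E)$ for it, we have

$$P_S-P_0\le\int dE\sum_{i\le N}|\langle v_i(E)|\psi_E\rangle|^2. \tag{20}$$

Next we choose test pulses. Put $g(k)=\sqrt2\cos\pi k$ on $|k|\le1/2$, and let $g_j=g\,e^{ikt_j}$ with $t_j=4\pi j$. These pulses are orthonormal because $g^2=1+\cos2\pi k$. Define

$$\Phi_j=\frac{g_0\otimes g_j+g_j\otimes g_0}{\sqrt2}\qquad(j\ne0).$$

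For any symmetric unit vector $v$ at fixed $E$, Bessel's inequality gives

$$\sum_j|\langle v|\Phi_j\rangle|^2\le2\int d\nu\,|v(\nu)|^2g(k_1)^2\le4. \tag{21}$$

Only $|E|\le1$ contributes to Eq. (20). Hence $P_S-P_0$, summed over any finite set of the states $\Phi_j$, is at most $8N$.

Linear optics splits $\Phi_j$ at most half of the time. To check this, count every port other than $c$ as part of $d$, which can only increase $P_0$. Let $A(k)$ be the probability that a photon of detuning $k$ reaches $c$. Its mean $\bar A$ is the same for $g_0$ and $g_j$, so

$$P_0\le2\bar A(1-\bar A)-2|\langle g_0|A|g_j\rangle|^2\le\tfrac12. \tag{22}$$

Averaged over the $24N$ values $j=\pm1,\dots,\pm12N$, the error on $\Phi_j$ is therefore at least $1/2-1/3=1/6$.

Finally, we transfer this bound to unentangled inputs $\xi\otimes\xi$ with

$$\xi=\sqrt{1-q}\,g_0+e^{i\vartheta}\sqrt q\,g_j,\qquad 0<q\le\tfrac12.$$

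Averaging over $\vartheta$ removes the coherences between $g_0\otimes g_0$, $\Phi_j$ and $g_j\otimes g_j$. The state $\Phi_j$ has weight $2q(1-q)\ge q$, and the other two have nonnegative errors. Some choice of $j$ and $\vartheta$ thus gives an error of at least $q/6$.

It remains to check that these inputs belong to the class. Integration by parts gives

$$\langle g_0'|g_j'\rangle=\int dk\,\big(g'^2+\tfrac12t_j^2g^2\big)e^{ikt_j}=0\quad(j\ne0),\qquad \|g_j'\|^2=\pi^2+t_j^2.$$

For two independent photons $\langle\tau^2\rangle$ is twice the variance of the arrival time, so

$$\langle\tau^2\rangle\le2\|\xi'\|^2\le2\pi^2+2q(48\pi N)^2.$$

This is at most $\tau_0^2$ when $\tau_0\ge2\pi$ and $q=\min\{1/2,(\tau_0/96\pi N)^2\}$. Equation (18) follows.

## V. Discussion and Conclusion

We have shown that two-level emitters and static linear optics can split all photon pairs of a given bandwidth and duration with arbitrarily high efficiency. A worst-case error $\varepsilon<1/12$ requires, and can be achieved with, $\Theta(B\tau_0/\sqrt\varepsilon)$ emitters. The time-bandwidth conflict of Refs. [1, 2] thus fixes the number of emitters needed, and places no ceiling on the efficiency.

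The improvement has costs. Our smallest splitter uses eight emitters, and we do not improve the single-emitter efficiency of Ref. [2] for unentangled pulses. The constants in Eqs. (16) and (18) are far apart. The construction assumes no loss or dephasing, and we have not bounded the number of linear elements. Keeping the finite-$K$ correction to $\sqrt{1-P_S}$ below $\delta$ uses an environment of bandwidth $O(NB/\delta)$, over which the rotating-wave approximation must hold. The output photons partly occupy the sidebands, so their temporal modes are not preserved.

Result 2 allows unlimited linear optics, including loss and feedback. A better scaling must therefore come from outside this model, for example from time-dependent control or from emitters with a second ground state, as in the three-level router of Ref. [1].

## Appendix A: Two-Photon Scattering Matrix

We use the standard hard-core boson method [12]. Let $h$ be the single-excitation Hamiltonian, $|j\rangle$ the excited state of emitter $j$, and $H_0=h\otimes1+1\otimes h$. Saturation is represented by the interaction $V=V_0\sum_j|jj\rangle\langle jj|$ with $V_0\to\infty$. Define

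$$G_{jl}(E)=\langle jj|(E+i0-H_0)^{-1}|ll\rangle.$$

The equation $T=V+V(E+i0-H_0)^{-1}T$ has the solution

$$T=\sum_{j,l}|jj\rangle\,[(V_0^{-1}-G)^{-1}]_{jl}\,\langle ll|.$$

In the basis of incoming scattering states of $h$, the state $|jj\rangle$ has wavefunction $W_j$, and $S=S_0[1-2\pi i\,\delta(E-E')T]$. Taking $V_0\to\infty$ gives Eq. (2).

If $h$ has bound states, an excitation can remain trapped. We count this as a failure. The two-photon block of $S$ is then a contraction, which is all that Eq. (20) needs.

For one cell, $\mathrm{Im}\,G=-\pi\|W\|^2$. The bracket in Eq. (2) multiplies $W$ by $1-2i\,\mathrm{Im}\,G/G=G^*/G$, which gives Eq. (3).

## Appendix B: Splitting Efficiency for Gaussian Pulses

With $B=1$ we have $\kappa=1/(2z)$. Write $\psi=\psi_B+\psi_\perp$, where $\psi_B$ is the part with both photons in the band. Each detuning has standard deviation $\kappa$, so

$$\eta^2=\|\psi_\perp\|^2\le2\sqrt{2/\pi}\;e^{-z^2/2}/z.$$

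The full state has $p(\tau)=\kappa e^{-\kappa^2\tau^2}/\sqrt\pi$. For our choice of $z$, its sampled tail satisfies

$$\Sigma=2\pi\sum_{n\ \mathrm{odd},\,|n|>N}p(n\pi)=\frac{2\sqrt\pi}{z}\sum_{l\ge0}e^{-\pi^2(N+1+2l)^2/4z^2}\le\frac{2\sqrt\pi}{z}\,\frac{e^{-z^2/2}}{1-e^{-\sqrt2\pi}}.$$

We must also bound the samples of $\psi_\perp$. At fixed $E$, it is a Gaussian in $\nu$ restricted to $|\nu|>a=\max\{0,(1-|E|)/2\}$. Its right half $f$ is positive and decreasing. Since $e^{-i\tau_j}=-1$, Parseval's identity and the alternating-series bound give

$$\sum_j\Big|\int d\nu\,fe^{-i\nu\tau_j}\Big|^2=\int_a^{a+1}d\nu\,\Big|\sum_{n\ge0}(-1)^nf(\nu+n)\Big|^2\le\|f\|^2.$$

The left half obeys the same bound. After integration over $E$, the samples of $\psi_\perp$ thus have norm at most $\sqrt2\,\eta$.

By Eq. (15), the failure amplitude of $\psi_B$ has norm at most $(\sqrt\Sigma+\sqrt2\,\eta)/\sqrt2$. That of $\psi_\perp$ has norm at most $\eta$. Therefore

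$$\sqrt{1-P_S}\le2\eta+\sqrt{\Sigma/2}\le3.87\,(e^{-z^2/2}/z)^{1/2},$$

which implies Eq. (17).

## Appendix C: Realization with Finitely Many Linear Elements

Fix $K$ and choose $L>5K+1$.

**Resonator chain.** Place the emitter at one end of a chain of linear resonators, and couple the other end to the waveguide at rate $\Gamma$. The spectral density is proportional to $1/|D(k)|^2$, with $D=D_n+i(\Gamma/2)D_{n-1}$. Here $D_n$ and $D_{n-1}$ are the characteristic polynomials of the chain with and without its last site.

Every monic $D$ with all zeros in the open lower half-plane arises in this way. By the Hermite-Biehler theorem, its real and imaginary parts have real interlacing zeros. Their continued-fraction expansion then gives the site frequencies and couplings. Factoring a positive polynomial as a multiple of $|D|^2$ shows that a chain realizes any probability density that is the reciprocal of a polynomial.

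Such densities approximate $\rho$ in both $L^1$ and $L^2$. First approximate $\rho$ on $[-L,L]$ by a strictly positive continuous function $f$. Next approximate $f^{-1/2}$ uniformly by a real polynomial $P$. Finally take $\tilde\rho\propto[P^2+(k/L)^{2n}]^{-1}$ with $n$ large.

**Convergence of the cell.** We have $G(E)=-i\int_0^\infty dt\,e^{iEt}[\int dk\,\rho(k)e^{-ikt}]^2$. The Cauchy-Schwarz inequality and Plancherel's theorem give

$$|\tilde G-G|\le\pi\|\tilde\rho-\rho\|_2\,\|\tilde\rho+\rho\|_2,$$

$$\int d\nu\,\Big|\sqrt{\tilde\rho(k_1)\tilde\rho(k_2)}-\sqrt{\rho(k_1)\rho(k_2)}\Big|^2\le\|\tilde\rho-\rho\|_2\,(\|\tilde\rho\|_2+\|\rho\|_2).$$

Both bounds are independent of $E$. Since $\mathrm{Im}\,G=-\pi/Z^2$ for $|E|\le1$, the operator in Eq. (3) converges in norm, uniformly on this range.

**Phase filters.** The phases to be removed for a given chain are continuous on $[-L,L]$. Fejér's theorem approximates each phase factor uniformly by a trigonometric polynomial of modulus at most one. After adding a delay, such a polynomial is one transfer amplitude of a finite lossless lattice of beam splitters and delay lines [13]. We add the same delay to the bypass arm and count leakage from the lattice as a failure.

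All intermediate states of the ideal network have $|E|\le1$ and frequencies in $[-L,L]$. On these states, each finite stage approximates its ideal counterpart uniformly. Replacing the stages one at a time bounds the total error by the sum of these $N$ errors, which can be made arbitrarily small.
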